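\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Smooth maps that are scalar plus compact]{A Banach space on which every smooth map is scalar plus compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is an infinite dimensional Banach space $\X$ such that every $C^2$ map from an open subset of $\X$ into $\X$ has the form $f(x)=\lambda(x)x+K(x)$, with $\lambda$ scalar valued and $K$ locally compact. The space is an Argyros--Haydon space with rapidly growing parameters. Every Banach algebra product on $\X$ is compact on an ideal of codimension at most two, and invariance of domain holds for $C^2$ embeddings in $\X$. We also prove that every infinite dimensional Banach space contains a basic sequence whose closed span is a Banach algebra under the coordinatewise product. Hence, in contrast with the linear case, no space has the nonlinear scalar plus compact property hereditarily.
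\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two questions meet in the paper \cite{ADT} of Argyros, Deliyanni and Tolias. The first is how few maps a Banach space can have. The second is how much multiplicative structure such a space can still carry. By closing a norming set under pointwise products, they obtained a Hereditarily Indecomposable (HI) Banach algebra of diagonal operators, all of the form $\lambda I+K$ with $K$ compact.

For linear maps the first question now has very strong answers. After the first HI space of Gowers and Maurey \cite{GM}, Argyros and Haydon \cite{AH} constructed a space on which every operator is scalar plus compact. The reflexive case, recorded as open in \cite{ADT}, was recently solved by Wang and Zhu \cite{WZ}. Their space has the property on all of its subspaces. These theorems do not control bilinear maps, so they do not tell us whether a space can be made into a Banach algebra in a nontrivial way. Nor do they control polynomials or smooth maps. Our main result covers all of these.

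A map $g$ on a bounded subset of a Banach space is \emph{weakly uniformly continuous} if for every $\e>0$ there is a weak neighbourhood $V$ of $0$ such that $\|g(x)-g(y)\|\le\e$ whenever $x-y\in V$. Such a map has relatively norm compact range. Scalars are real unless stated otherwise, and derivatives are Fr\'echet derivatives.

\begin{theorem}\label{thA}
There exists an infinite dimensional HI Banach space $\X$, with dual isomorphic to $\ell_1$, which has the following property. Let $U\subset\X$ be open and let $f:U\to\X$ be of class $C^2$, or more generally have a locally H\"older continuous derivative. Then
\[
f(x)=\lambda(x)x+K(x)\qquad(x\in U),
\]
where $\lambda:U\to\R$ and $K:U\to\X$ are weakly uniformly continuous on some ball around each point of $U$. In particular $K$ is locally compact. If $U=\X$ and $Df$ is H\"older continuous on bounded sets, then $\lambda$ and $K$ are weakly uniformly continuous on every ball.
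\end{theorem}

The statement is false for $C^1$ maps (Remark \ref{C1}). Applied to multilinear maps, the proof shows that $\X$ carries only trivial algebra structures. We write $\mc L_{\diag}(Y)$ and $\mc K_{\diag}(Y)$ for the algebras of diagonal and of compact diagonal operators on a space $Y$ with a Schauder basis.

\begin{theorem}\label{thB}
Every bounded $d$-linear map $T:\X^d\to\X$ has the form
\[
T(x_1,\dots,x_d)=\sum_{l=1}^d\lambda_l\big((x_i)_{i\ne l}\big)\,x_l+K(x_1,\dots,x_d),
\]
where the $\lambda_l$ are bounded $(d-1)$-linear forms and $K$ is a compact $d$-linear map. Every Banach algebra which is isomorphic to $\X$ as a Banach space satisfies the following.
\begin{enumerate}
\item[(i)] The product is compact on a closed ideal of codimension at most two.
\item[(ii)] If there is a bounded approximate identity, then there is an identity.
\item[(iii)] There is no infinite bounded set of pairwise orthogonal idempotents.
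\end{enumerate}
In particular $\X$ is not isomorphic to $\mc L_{\diag}(Y)$ or to $\mc K_{\diag}(Y)$ for any $Y$.
\end{theorem}

Theorem \ref{thA} also brings every smooth map on $\X$ within the reach of finite dimensional methods, with no compactness hypothesis on the map.

\begin{theorem}\label{thC}
The space $\X$ satisfies the following.
\begin{enumerate}
\item[(i)] If $U\subset\X$ is open and the $C^2$ map $f:U\to\X$ is a homeomorphism onto its image, then $f(U)$ is open.
\item[(ii)] Let $f:\X\to\X$ have a derivative which is Lipschitz on bounded sets. If $f(B_\X)\subset B_\X$, then $\inf_{x\in B_\X}\|f(x)-x\|=0$. If $f$ takes its values in a closed hyperplane, then $\inf_{\|x\|=1}\|f(x)-f(-x)\|=0$.
\item[(iii)] Every bounded $C^2$ map from $\X$ to $\X$ is locally compact. In particular $\X$ is not $C^2$ diffeomorphic to its open unit ball.
\item[(iv)] In the complexification of $\X$, every holomorphic bijection from a connected open set onto an open set has a holomorphic inverse.
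\end{enumerate}
\end{theorem}

Parts (i), (ii) and (iv) are forms of the theorems of Brouwer, Borsuk--Ulam and Osgood. The smoothness in (ii) matters, since in every infinite dimensional space there are Lipschitz self-maps of the ball without approximate fixed points \cite{BS,LS}.

Our last theorem goes in the opposite direction and concerns all Banach spaces.

\begin{theorem}\label{thD}
Every infinite dimensional Banach space contains a normalized basic sequence whose closed span is a Banach algebra under the coordinatewise product. This algebra is isomorphic to a closed algebra of operators on a Hilbert space.
\end{theorem}

Thus semisimple HI Banach algebras exist inside every HI space, although the algebra of \cite{ADT} has further properties which we do not recover in this way. It also follows that Theorem \ref{thA} has no hereditary version, and that its conclusion is strictly stronger than the linear scalar plus compact property (Remark \ref{nohered}).

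Let us describe the earlier work on which we rely. The space $\X$ is the space of \cite{AH}, built by the Bourgain--Delbaen method \cite{BD}, for a particular choice of parameters. We use its linear theory without reproving it. The splitting of a vector according to the weights of its coordinates also comes from \cite{AH}. The rigidity of uniformly smooth functions on $c_0$ was discovered by Wells \cite{W} and H\'ajek \cite{H}. It was extended to maps on $C(K)$ spaces by Deville and H\'ajek \cite{DH}, and to functions on $\mc L_\infty$ spaces by Choi, H\'ajek and Lee \cite{CHL}; see \cite{HJ}. Lemma \ref{flat} below is a finite dimensional result of this kind, and the idea of moving through a cube in many small steps goes back to \cite{W,H}. The new point is a comparison of rates. For suitable block sequences in $\X$, the average of $n_j$ Taylor remainders has norm $o(1/m_j)$, whereas the average of $n_j$ normalized skipped blocks has norm at least $1/(2m_j)$.

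Section 2 proves Theorem \ref{thD}, which is a short consequence of a theorem of Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ}. In Section 3 we define $\X$ and estimate how much the vectors of a block sequence can overlap. Section 4 contains the basic inequality, a statement about smooth functions on finite dimensional cubes which is proved by a random walk argument. These ingredients are combined in Section 5 to give Theorem \ref{thA}. Theorems \ref{thB} and \ref{thC} are derived in Section 6.

We do not know whether a reflexive space can satisfy the conclusion of Theorem \ref{thA}. A superreflexive space cannot (Remark \ref{nohered}).

\section{On Banach algebras inside an arbitrary Banach space}

We need the case $D=d=2$ of the theorem of \cite{DOSZ} on bounded oscillation unconditionality. It says that every normalized weakly null sequence has a basic subsequence $(x_n)$ such that
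\begin{equation}\label{osc}
\Big\|\sum_{n\in F}a_nx_n\Big\|\le 17\Big\|\sum_na_nx_n\Big\|
\end{equation}
for every finitely supported $(a_n)$ and every finite set $F$ with $|a_n|\le 2|a_m|$ for all $n,m\in F$.

\begin{proof}[\bf Proof of Theorem \ref{thD}]
By Rosenthal's theorem \cite{R}, the space contains either a normalized weakly null sequence or a normalized sequence equivalent to the basis of $\ell_1$. In both cases it contains a normalized basic sequence $(x_n)$ satisfying \eqref{osc} with some constant $C$ in place of $17$. Let $Y$ be its closed span.

Let $a=\sum a_nx_n$ be finitely supported with $\|a\|\le1$, and let $\varphi\in B_{Y^*}$. Taking $F$ to be a singleton we get $|a_n|\le C$. For $l\ge0$ set
\[
F_l=\{n:\ 2^{-l-1}C<|a_n|\le2^{-l}C\}.
\]
We split $F_l$ according to the sign of $a_n\varphi(x_n)$ and apply \eqref{osc} to both parts. This gives $\sum_{n\in F_l}|a_n\varphi(x_n)|\le2C$. Summing over $l$ and using homogeneity, we obtain
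\begin{equation}\label{square}
\sum_na_n^2|\varphi(x_n)|\le4C^2\|a\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\|\sum a_nb_nx_n\|\le4C^2\|a\|\|b\|$. Hence the coordinatewise product extends to $Y$, and a multiple of the norm is submultiplicative.

For $\varphi\in B_{Y^*}$ let $u_\varphi(a)=(a_n|\varphi(x_n)|^{1/2})_n$ and $v_\varphi(a)=(a_n|\varphi(x_n)|^{1/2}\sgn\varphi(x_n))_n$. We define an operator on $\R\oplus\ell_2\oplus\R$ by
\[
\pi_\varphi(a)=\begin{pmatrix}0&v_\varphi(a)^{t}&\varphi(a)\\0&\diag(a_n)&u_\varphi(a)\\0&0&0\end{pmatrix}.
\]
Matrix multiplication gives $\pi_\varphi(a)\pi_\varphi(b)=\pi_\varphi(ab)$. By \eqref{square},
\[
|\varphi(a)|\le\|\pi_\varphi(a)\|\le(5C+1)\|a\|.
\]
The direct sum of the $\pi_\varphi$ is therefore a homomorphism and an isomorphic embedding.
\end{proof}

\begin{corollary}
Every HI space contains a commutative semisimple HI Banach algebra. In particular, some subspace of the space of \cite{WZ} is a reflexive Banach algebra with noncompact product on which every operator is scalar plus compact.
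\end{corollary}

\begin{remark}\label{nohered}
Let $(z_n)$ be a normalized basic sequence in a space $Z$. Suppose that a polynomial $P:Z\to Z$ satisfies $P(\sum a_nz_n)=\sum a_n^dz_n$ for some $d\ge2$. Then on no ball around $0$ is $P$ of the form $\lambda(x)x+K(x)$ with $K$ of relatively compact range. Indeed, for $y_n=r(z_{2n}+2z_{2n+1})$ the vectors $P(y_n)-\lambda(y_n)y_n$ are successive blocks with norms bounded away from zero, so they have no convergent subsequence. By Theorem \ref{thD}, every infinite dimensional Banach space has a subspace with such a polynomial, namely $P(a)=a^2$.

Every infinite dimensional superreflexive space $Z$ has such a polynomial too. Take a normalized basic sequence $(z_n)$ and bounded biorthogonal functionals $g_n\in Z^*$. Passing to subsequences and subtracting the weak limit of $(g_n)$, we may assume that $(g_n)$ is a basic sequence. By the Gurarii--James theorem \cite{J} it has an upper $\ell_p$ estimate for some $p>1$. Then $P(x)=\sum g_n(x)^dz_n$ is a bounded polynomial for large $d$.
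\end{remark}

\section{Definition of the space $\X_\omega$}

We fix a continuous nondecreasing concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)\ge t$. Note that $\omega(ct)\le c\,\omega(t)$ for $c\ge1$. A differentiable map $f$ on an open convex subset of a normed space is called \emph{$L$-smooth} if
\[
\|Df(x)\|\le L\quad\text{and}\quad\|Df(x)-Df(y)\|\le L\,\omega(\|x-y\|)
\]
for all $x,y$. It is \emph{smooth} if it is $L$-smooth for some $L$. We set
\[
R_f(x,y)=f(x+y)-f(x)-Df(x)y .
\]
For $L$-smooth $f$ we have
\begin{equation}\label{taylor}
\|R_f(x,y)\|\le L\|y\|\,\omega(\|y\|).
\end{equation}
We denote by $B(x,r)$ the open ball with centre $x$ and radius $r$.

The next definition uses the integers $N(A,\e)$ of Proposition \ref{basic}. That proposition concerns finite dimensional cubes, and these integers depend only on $A$, $\e$ and $\omega$.

\begin{definition}[The space $\X_\omega$]\label{space}
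Let $m_j=2^{2^j}$ and $n_1=16$. For $j\ge2$ we set $A_j=(2n_{j-1})^{m_j}$ and choose an integer
\[
n_j\ge\max\big\{(16n_{j-1})^{2^j},\ N(A_j,m_j^{-2})\big\}.
\]
These sequences satisfy the growth assumptions of \cite{AH}. We let $\X_\omega$ be the space $\X_{\mathrm K}[(m_j,n_j)_j]$ constructed there.
\end{definition}

We use only the following facts. The first three are in Sections 3--5 of \cite{AH}, and the fourth is the main result of that paper.

\begin{enumerate}
\item[(P1)] $\X_\omega$ is a closed subspace of $\ell_\infty(\Gamma)$, where $\Gamma$ is the union of disjoint finite sets $\Delta_1,\Delta_2,\dots$. Put $\Gamma_q=\Delta_1\cup\dots\cup\Delta_q$. There are linear extension operators $i_q:\ell_\infty(\Gamma_q)\to\X_\omega$ of norm at most $2$. The operators $P_qx=i_q(x|_{\Gamma_q})$ are the partial sum projections of a shrinking finite dimensional decomposition. We set $P_0=0$.
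\end{enumerate}

A \emph{block sequence} is a sequence $(w_n)$ with $w_n=(P_{q_n}-P_{q_{n-1}})w_n$ for some integers $1\le q_0<q_1<\cdots$. It is \emph{skipped} if these integers can be chosen so that also $P_{q_n-1}w_n=w_n$. Bounded block sequences are weakly null.

\begin{enumerate}
\item[(P2)] Each $\gamma\in\Delta_q$ with $q\ge2$ has an \emph{index} $h(\gamma)\in\{1,\dots,q\}$; its weight in \cite{AH} is $1/m_{h(\gamma)}$. If $h(\gamma)=h$, there are an integer $a\le n_h$, integers $0=p_0<p_1<\dots<p_a=q$, elements $\xi_r\in\Delta_{p_r}$ of index $h$ with $\xi_a=\gamma$, and $b_r\in B_{\ell_1(\Gamma)}$ such that for all $x\in\X_\omega$ and $s\le a$
\[
x(\xi_s)=\sum_{r=1}^s\Big[\big((P_{p_r}-P_{p_r-1})x\big)(\xi_r)+\frac1{m_h}\,b_r\big((P_{p_r-1}-P_{p_{r-1}})x\big)\Big].
\]
This is the \emph{evaluation analysis} of $\gamma$.
\item[(P3)] If $j$ is even and $y_1,\dots,y_{n_j}$ is a skipped block sequence with $P_jy_r=0$ for all $r$, then $\|\sum_ry_r\|\ge\frac1{2m_j}\sum_r\|y_r\|$.
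\item[(P4)] $\X_\omega$ is HI, its dual is isomorphic to $\ell_1$, and every operator on it is scalar plus compact.
\end{enumerate}

To include multilinear maps we take as domain the space $E=\X_\omega^d$ with the maximum norm, where $d\ge1$ is fixed. Replacing each $\Delta_q$ by $d$ disjoint copies of itself, we see that $E$ satisfies (P1) and (P2). We keep the same notation for $E$.

The first lemma is essentially in \cite[Section 5]{AH}.

\begin{lemma}\label{weight}
Let $w=i_qu\in E$, where $u\in\ell_\infty(\Gamma_q)$ vanishes at all elements of index $h$. Then $|w(\gamma)|\le4\|w\|/m_h$ for every $\gamma\in\Gamma$ of index $h$.
\end{lemma}

\begin{proof}[\bf Proof]
In the evaluation analysis of $\gamma$, let $s\ge0$ be the largest integer with $p_s\le q$. If $s\ge1$, the first $s$ terms add up to $w(\xi_s)=u(\xi_s)=0$. Since $P_qw=w$, the only other contribution can be $m_h^{-1}b_{s+1}((P_{p_{s+1}-1}-P_{p_s})w)$. Its modulus is at most $4\|w\|/m_h$.
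\end{proof}

\begin{lemma}\label{overlap}
Let $j\ge2$ and let $(w_n)$ be a finite block sequence in $B_E$. Suppose that for each $\gamma$ with $h(\gamma)\ge j$ there is at most one $n$ with $|w_n(\gamma)|>4/m_j$. Then
\[
\sum_n\Big(|w_n(\gamma)|-\frac4{m_j}\Big)_+\le A_j\qquad\text{for every }\gamma\in\Gamma .
\]
\end{lemma}

\begin{proof}[\bf Proof]
For $\tau\ge4/m_j$ let $S(\tau)=\sup_\gamma\sum_n(|w_n(\gamma)|-\tau)_+$. By convexity,
\begin{equation}\label{conv}
\sum_n(|b(w_n)|-\tau)_+\le S(\tau)\qquad\text{for all }b\in B_{\ell_1(\Gamma)}.
\end{equation}
The sum defining $S(\tau)$ is zero for $\gamma\in\Delta_1$, and it is at most $1$ if $h(\gamma)\ge j$.

Suppose that $h(\gamma)=h<j$ and consider the evaluation analysis of $\gamma$, in which $a\le n_{j-1}$. At most $a$ of the intervals $(q_{n-1},q_n]$ contain one of $p_1,\dots,p_a$, and the corresponding $w_n$ contribute at most $a$ to the sum. For any other $n$, either the interval lies beyond $p_a$ and $w_n(\gamma)=0$, or it lies in some $(p_{r-1},p_r)$ and $w_n(\gamma)=b_r(w_n)/m_h$. In the second case, since $m_h\ge4$,
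\[
(|w_n(\gamma)|-\tau)_+\le(|b_r(w_n)|-4\tau)_+ .
\]
Applying \eqref{conv} for each $r$, we obtain $S(\tau)\le n_{j-1}(1+S(4\tau))$. Also $S(\tau)=0$ for $\tau\ge1$. At most $m_j$ iterations give $S(4/m_j)\le(2n_{j-1})^{m_j}$.
\end{proof}

\section{The basic inequality}

This section does not involve the space $\X_\omega$. Throughout it, $I$ is a finite set and derivatives of functions on $\ell_\infty(I)$ are regarded as elements of $\ell_1(I)$. None of the constants depends on $I$.

\begin{lemma}\label{flat}
For every $A\ge1$ and $\e>0$ there is an integer $N_0(A,\e)$ with the following property. Let $\Phi:\ell_\infty(I)\to\R$ be $1$-smooth and let $N\ge N_0(A,\e)$. If $v_1,\dots,v_N$ lie in the unit ball and $\sum_i|v_i(\gamma)|\le A$ for all $\gamma\in I$, then
\[
\frac1N\sum_{i=1}^N\|D\Phi(v_i)-D\Phi(0)\|\le\e .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Fix an integer $M\ge4$ and put $\sigma=2/M$. Let $U_{i,l}$, for $i\le N$ and $l\le M$, be independent and uniformly distributed on $[-\sigma,\sigma]$. We set
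\[
S_i=\sum_{l=1}^MU_{i,l},\qquad W=\sum_{i=1}^NS_iv_i,\qquad W_i=W-S_iv_i .
\]
The density $\rho$ of $S_i$ is continuous and positive on $(-2,2)$. Let $c>0$ be its minimum on $[0,3/2]$; it depends only on $M$. Define
\[
\kappa=\frac{\mathbf 1_{[1,1+\sigma]}-\mathbf 1_{[0,\sigma]}}{\sigma\rho},\qquad H_i=\Ex\big[\kappa(S_i)D\Phi(W)\big]\in\ell_1(I).
\]
Then $\Ex\kappa(S_i)=0$ and $|\kappa|\le1/(\sigma c)$. Since $S_i$ and $W_i$ are independent, every continuous scalar or vector valued function $g$ satisfies
\begin{equation}\label{kappa}
\Ex\big[\kappa(S_i)g(W)\big]=\frac1\sigma\int_0^\sigma\Ex\big[g(W_i+(1+s)v_i)-g(W_i+sv_i)\big]\,ds .
\end{equation}
We shall also use that, by \eqref{taylor}, for $\|u\|\le1$ and $t>0$,
\begin{equation}\label{quot}
\Big|D\Phi(x)u-\frac{\Phi(x+tu)-\Phi(x)}t\Big|\le\omega(t).
\end{equation}

\emph{Step 1: $H_i$ is close to $D\Phi(v_i)-D\Phi(0)$.}
The vector $W_i$ is the sum of the $M$ independent vectors $\sum_{i'\ne i}U_{i',l}v_{i'}$. Each has mean zero and norm at most $A\sigma$. Applying \eqref{taylor} to one of them at a time, we get for every $x$
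\[
|\Ex\Phi(x+W_i)-\Phi(x)|\le MA\sigma\,\omega(A\sigma)=2A\,\omega(A\sigma)=:\eta .
\]
By \eqref{quot} with $t=\sqrt\eta$, it follows that
\[
\|\Ex D\Phi(x+W_i)-D\Phi(x)\|\le2\omega(\sqrt\eta)+2\sqrt\eta .
\]
We insert this in \eqref{kappa} with $g=D\Phi$ and obtain
\begin{equation}\label{step1}
\|H_i-(D\Phi(v_i)-D\Phi(0))\|\le4\omega(\sqrt\eta)+4\sqrt\eta+2\omega(\sigma)=:\theta_M .
\end{equation}
For fixed $A$ we have $\theta_M\to0$ as $M\to\infty$.

\emph{Step 2: signed sums of the $H_i$ are small.}
For any $x$, formula \eqref{kappa} with $g=\Phi(x+\cdot)$ gives
\[
\big|\Ex[\kappa(S_i)\Phi(x+W)]\big|\le\int_0^{3/2}\Ex|D\Phi(x+W_i+sv_i)v_i|\,ds\le\frac1c\,\Ex|D\Phi(x+W)v_i| .
\]
Since $\sum_i|D\Phi(y)v_i|\le A$ for every $y$, we get
\begin{equation}\label{sumphi}
\sum_i\big|\Ex[\kappa(S_i)\Phi(x+W)]\big|\le A/c .
\end{equation}
Let $\|u\|\le1$ and $t>0$. By \eqref{quot},
\[
D\Phi(W)u=\frac{\Phi(W+tu)-\Phi(W)}t+e,
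\]
where the random variable $e$ satisfies $|e|\le\omega(t)$. The variables $\kappa(S_i)$ are independent with mean zero, so every sum $\sum_i\pm\kappa(S_i)$ has $L_2$ norm at most $\sqrt N/(\sigma c)$. Together with \eqref{sumphi}, this shows that for all signs $\e_i$
\begin{equation}\label{step2}
\Big\|\sum_i\e_iH_i\Big\|\le\frac{2A}{ct}+\frac{\omega(t)\sqrt N}{\sigma c}.
\end{equation}

\emph{Step 3.}
By the Cauchy--Schwarz and Khintchine inequalities,
\[
\sum_i\|H_i\|\le\sqrt N\sum_{\gamma\in I}\Big(\sum_iH_i(\gamma)^2\Big)^{1/2}\le\sqrt{2N}\,\max_{\e_i=\pm1}\Big\|\sum_i\e_iH_i\Big\| .
\]
Using \eqref{step1} and \eqref{step2}, we conclude that
\[
\frac1N\sum_i\|D\Phi(v_i)-D\Phi(0)\|\le\theta_M+\frac{\sqrt2\,\omega(t)}{\sigma c}+\frac{2\sqrt2A}{ct\sqrt N}.
\]
We choose $M$, then $t$, and then $N_0$, so that each term is at most $\e/3$.
\end{proof}

\begin{proposition}[basic inequality]\label{basic}
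For $A\ge1$ and $\e>0$ set $N(A,\e)=N_0(A,\e/4)$. Let $\Phi$ be an $L$-smooth real function on $B(0,2)\subset\ell_\infty(I)$. Let $0\le\tau\le1$ and $N\ge N(A,\e)$. If $w_1,\dots,w_N$ lie in the unit ball and $\sum_i(|w_i(\gamma)|-\tau)_+\le A$ for all $\gamma\in I$, then
\[
\frac1N\sum_{i=1}^N|R_\Phi(0,w_i)|\le L\big(\tau\,\omega(\tau)+\e\big).
\]
\end{proposition}

\begin{proof}[\bf Proof]
Let $\chi:\R\to[-3/2,3/2]$ be the odd function with $\chi'=1$ on $[0,1]$, $\chi'(t)=2-t$ on $[1,2]$ and $\chi'=0$ on $[2,\infty)$. We let $\chi$ act coordinatewise and set $\widetilde\Phi=\Phi\circ\chi$. Then $D\widetilde\Phi(u)$ is the pointwise product of $\chi'(u)$ and $D\Phi(\chi(u))$. Since $\omega(t)\ge t$, the function $\widetilde\Phi$ is $2L$-smooth on all of $\ell_\infty(I)$. Its derivative agrees with that of $\Phi$ on the unit ball.

Put $v_i=\sgn(w_i)(|w_i|-\tau)_+$ and $u_i=w_i-v_i$, so that $\|u_i\|\le\tau$. Lemma \ref{flat}, applied to $\widetilde\Phi/(2L)$, gives
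\[
\frac1N\sum_i\|D\Phi(sv_i)-D\Phi(0)\|\le\frac{L\e}2\qquad(0\le s\le1).
\]
Moreover,
\[
R_\Phi(0,w_i)=\int_0^1(D\Phi(sv_i)-D\Phi(0))v_i\,ds+(D\Phi(v_i)-D\Phi(0))u_i+R_\Phi(v_i,u_i).
\]
The modulus of each of the first two terms has average at most $L\e/2$. The third is at most $L\tau\omega(\tau)$ in modulus, by \eqref{taylor}.
\end{proof}

The next consequence allows us to alter a middle range of coordinates without changing the values of a sequence of smooth functions by much.

\begin{corollary}\label{delete}
Let $J_1\subset J_2\subset\cdots$ be finite sets with union $J$, and give $c_{00}(J)$ the supremum norm. Let $(\Psi_n)$ be $L$-smooth real functions on $B(0,2)\subset c_{00}(J)$ and let $\delta>0$. After passing to a subsequence, there are an integer $k$ and integers $k_n\to\infty$ such that
\[
|\Psi_n(v)-\Psi_n(0)|\le\delta
\]
whenever $\|v\|\le1$ and $v$ is supported in $J_{k_n}\setminus J_k$.
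\end{corollary}

\begin{proof}[\bf Proof]
For $k\le k'$ let $\beta_n(k,k')$ be the supremum of $|\Psi_n(v)-\Psi_n(0)|$ over all $v$ with $\|v\|\le1$ that are supported in $J_{k'}\setminus J_k$. These numbers are at most $L$. Passing to a subsequence, we may assume that all the limits $\beta(k,k')=\lim_n\beta_n(k,k')$ exist.

Suppose that for every $k$ there is $k'>k$ with $\beta(k,k')>\delta/2$. Then for each $N$ there are an index $n$ and disjointly supported $v_1,\dots,v_N$ in the unit ball with $|\Psi_n(v_l)-\Psi_n(0)|>\delta/2$ for all $l$. We apply Proposition \ref{basic} to the function $c\mapsto\Psi_n(\sum c_lv_l)$ and the unit vectors of $\ell_\infty^N$, with $\tau=0$ and $A=1$. As $\sum_l|D\Psi_n(0)v_l|\le L$, we get $\delta/2\le L\e+L/N$ whenever $N\ge N(1,\e)$. This is false for small $\e$ and large $N$.

Hence there is $k$ with $\beta(k,k')\le\delta/2$ for all $k'>k$. It remains to let $k_n$ tend to infinity sufficiently slowly.
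\end{proof}

\section{Block sequences and the nonlinear scalar plus compact property}

We return to $\X_\omega$ and $E=\X_\omega^d$. We first show that a smooth map is asymptotically affine along block sequences. Then we make this uniform over a ball, and finally we use the linear theorem (P4).

\begin{proposition}\label{affine}
Let $f:B(p,8r)\to\X_\omega$ be smooth, where $B(p,8r)\subset E$. If $(w_n)$ is a block sequence in $E$ with $\|w_n\|\le r$, then $\|R_f(p,w_n)\|\to0$.
\end{proposition}

\begin{proof}[\bf Proof]
Replacing $f$ by $x\mapsto R_f(p,rx)$, we may assume that $p=0$, $r=1$, $f(0)=0$, $Df(0)=0$, and that $f$ is $L$-smooth. Suppose that the conclusion fails. Passing to a subsequence, we find $\delta>0$ and $\varphi_n\in B_{\X_\omega^*}$ with $\varphi_n(f(w_n))>2\delta$.

\emph{Step 1: removing the intermediate weights.}
Write $w_n=i_{q_n}u_n$, where $u_n=w_n|_{\Gamma_{q_n}}$ vanishes on $\Gamma_{q_{n-1}}$. For $v\in c_{00}(\N)$ let $v\cdot u_n$ be the function $\gamma\mapsto v(h(\gamma))u_n(\gamma)$, taken to be zero on $\Delta_1$. The functions
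\[
\Psi_n(v)=\varphi_n\big(f(i_{q_n}(u_n-v\cdot u_n))\big),\qquad\|v\|<2,
\]
are well defined, since the argument of $f$ has norm less than $6$. They are all $4L$-smooth. Apply Corollary \ref{delete} with $J_k=\{1,\dots,k\}$ to obtain $k$ and $(k_n)$. Let $u_n'$ be obtained from $u_n$ by setting the coordinates with index in $(k,k_n]$ equal to zero, and let $z_n=i_{q_n}u_n'$. Then $(z_n)$ is a block sequence with
\[
\|z_n\|\le2\qquad\text{and}\qquad\|f(z_n)\|>\delta .
\]
Passing to a further subsequence, we may assume that the intervals $(k_n,q_n]$ are pairwise disjoint.

\emph{Step 2: the upper estimate.}
Fix $j>k$ and let $h(\gamma)=h\ge j$. The function $u_n'$ vanishes at all elements of index $h$ unless $h\in(k_n,q_n]$, and this happens for at most one $n$. For all other $n$, Lemma \ref{weight} gives $|z_n(\gamma)|/2\le4/m_j$. Thus Lemma \ref{overlap} applies to every finite subsequence of $(z_n/2)$.

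Let $F$ be any set of $n_j$ indices, let $q\ge q_n$ for all $n\in F$, and let $\varphi\in B_{\X_\omega^*}$. The function $\Phi(u)=\varphi(f(2i_qu))$ is $16L$-smooth on $B(0,2)\subset\ell_\infty(\Gamma_q)$, and
\[
R_\Phi\big(0,\tfrac12z_n|_{\Gamma_q}\big)=\varphi(f(z_n))\qquad(n\in F).
\]
By the choice of $n_j$, the basic inequality applies with $A=A_j$, $\e=m_j^{-2}$ and $\tau=4/m_j$. It yields
\begin{equation}\label{upper}
\frac1{n_j}\sum_{n\in F}|\varphi(f(z_n))|\le\frac{\eta_j}{m_j},\qquad\text{where }\ \eta_j=16L\Big(4\,\omega\Big(\frac4{m_j}\Big)+\frac1{m_j}\Big).
\end{equation}
Note that $\eta_j\to0$.

\emph{Step 3: the lower estimate.}
Since \eqref{upper} holds for all $j>k$ and all $F$, the sequence $(f(z_n))$ is weakly null. Fix an even $j>k$ with $\eta_j<\delta/2$. By weak nullity we can choose $F$ so that $(f(z_n))_{n\in F}$ is as close as we wish to a skipped block sequence annihilated by $P_j$. Since $\|f(z_n)\|>\delta$, property (P3) then gives
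\[
\Big\|\frac1{n_j}\sum_{n\in F}f(z_n)\Big\|>\frac{\eta_j}{m_j}.
\]
This contradicts \eqref{upper}.
\end{proof}

The ball of $E$ is not weakly compact, so we need a separate argument to let the base point vary.

\begin{proposition}\label{uniform}
Let $f:B(0,100)\to\X_\omega$ be smooth, where $B(0,100)\subset E$. Then
\[
\alpha_q:=\sup_{x\in B_E}\|R_f(P_qx,\,x-P_qx)\|\longrightarrow0\qquad(q\to\infty).
\]
\end{proposition}

\begin{proof}[\bf Proof]
Let $f$ be $L$-smooth and suppose that the conclusion fails. Then there are $\delta>0$, integers $q_n\to\infty$ and $x_n\in B_E$ such that $p_n=P_{q_n}x_n$ and $w_n=x_n-p_n$ satisfy $\|R_f(p_n,w_n)\|>3\delta$. By density we may assume that $P_{q_n'}x_n=x_n$ for some $q_n'>q_n$. Note that $\|p_n\|\le2$ and $\|w_n\|\le3$.

Fix $s\in(0,1)$ with $3L\omega(3s)<\delta$ and define
\[
Q(p,w)=f(p+w)-f(p)-\frac{f(p+sw)-f(p)}s=R_f(p,w)-\frac{R_f(p,sw)}s .
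\]
By \eqref{taylor} there are $\varphi_n\in B_{\X_\omega^*}$ with $\varphi_n(Q(p_n,w_n))>2\delta$. For $v\in c_{00}(\Gamma)$ with $\|v\|<2$ we set
\[
\Psi_n(v)=\varphi_n\Big(Q\big(p_n+4\,i_{q_n'}(v|_{\Gamma_{q_n'}}),\,w_n\big)\Big).
\]
All the arguments of $f$ here have norm less than $21$, and the $\Psi_n$ are smooth with a common constant. Apply Corollary \ref{delete} with $J_k=\Gamma_k$. We may lower the integers $k_n$ and discard finitely many terms, so that $k\le k_n\le q_n$.

Let $v_n=\frac14(P_kx_n-p_n)\mathbf 1_{\Gamma_{k_n}}$. Both $P_kx_n$ and $p_n$ agree with $x_n$ on $\Gamma_k$. Hence $v_n$ is supported in $\Gamma_{k_n}\setminus\Gamma_k$, and $\|v_n\|\le1$. Moreover,
\[
p_n+4\,i_{q_n'}v_n=P_kx_n+z_n,\qquad\text{where }\ z_n=i_{q_n'}\big((p_n-P_kx_n)\mathbf 1_{\Gamma_{q_n'}\setminus\Gamma_{k_n}}\big).
\]
Thus $\|z_n\|\le8$ and $\|Q(P_kx_n+z_n,w_n)\|>\delta$.

Both $z_n$ and $w_n$ lie in the range of $P_{q_n'}-P_{k_n}$. Passing to a subsequence, we may assume that $k_{n+1}\ge q_n'$ and that $P_kx_n$ converges in norm to some $p$ with $\|p\|\le2$. Then
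\begin{equation}\label{liminf}
\liminf_n\|Q(p+z_n,w_n)\|\ge\delta .
\end{equation}
For $t\in\{0,s,1\}$ the vectors $z_n+tw_n$ form a block sequence with norms at most $11$. Since $B(p,88)\subset B(0,100)$, Proposition \ref{affine} gives
\[
f(p+z_n+tw_n)=f(p)+Df(p)(z_n+tw_n)+o(1).
\]
Substituting in the definition of $Q$, we get $Q(p+z_n,w_n)\to0$. This contradicts \eqref{liminf}.
\end{proof}

By (P4), every operator $T:E\to\X_\omega$ is uniquely of the form
\[
T(x_1,\dots,x_d)=\sum_l\lambda_lx_l+C(x_1,\dots,x_d)
\]
with $C$ compact. If $(u_n)$ is a normalized block sequence in the $l$th copy of $\X_\omega$, then $\|Tu_n\|\to|\lambda_l|$. In particular $|\lambda_l|\le\|T\|$. For a differentiable map $f$ we denote by $\lambda_l(x)$ the scalars associated with $Df(x)$, and by $\Lambda(x)$ the operator $y\mapsto\sum_l\lambda_l(x)y_l$.

\begin{theorem}\label{main}
Let $f:B(x_0,200r)\to\X_\omega$ be smooth, where $B(x_0,200r)\subset E$. Then $\lambda_1,\dots,\lambda_d$ and the map $K(x)=f(x)-\Lambda(x)x$ are weakly uniformly continuous on the closed ball with centre $x_0$ and radius $r$.
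\end{theorem}

\begin{proof}[\bf Proof]
After an affine change of variable we may assume that $x_0=0$ and $r=1/2$. Such a change alters $K$ only by the term $\Lambda(x)x_0$, which is controlled by the $\lambda_l$. Let $B=\frac12B_E$.

Fix $x\in B$, $q\in\N$ and $l\le d$. Let $(w_n)$ be a block sequence in the $l$th copy of $\X_\omega$, with $\|w_n\|=1/2$ and $P_qw_n=0$. Proposition \ref{uniform}, applied to $x+w_n$ and to $x$, gives
\[
\|f(x+w_n)-f(x)-Df(P_qx)w_n\|\le2\alpha_q .
\]
By Proposition \ref{affine}, $f(x+w_n)-f(x)-Df(x)w_n\to0$. Comparing the two relations, we get
\begin{equation}\label{lambda}
|\lambda_l(x)-\lambda_l(P_qx)|\le4\alpha_q\qquad(x\in B).
\end{equation}
The function $\lambda_l$ is uniformly continuous and $P_q$ has finite rank, so $\lambda_l\circ P_q$ is weakly uniformly continuous on $B$. By \eqref{lambda}, so is $\lambda_l$.

Now write $y=P_qx$ and $C(y)=Df(y)-\Lambda(y)$. By Proposition \ref{uniform} and \eqref{lambda}, for $x\in B$ the vector $K(x)$ is within $(2d+1)\alpha_q$ of
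\[
K_q(x)=f(y)-Df(y)y+C(y)x .
\]
As $y$ ranges over $P_q(B)$, the $C(y)$ form a relatively norm compact set of compact operators. The decomposition is shrinking, so $\sup_y\|C(y)(I-P_{q'})\|\to0$ as $q'\to\infty$. Hence $K_q$ is a uniform limit on $B$ of uniformly continuous functions of $P_{q'}x$. It follows that $K_q$ is weakly uniformly continuous on $B$. Since $\alpha_q\to0$, the same is true of $K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thA}]
We take $\X=\X_\omega$ with
\[
\omega(t)=t+\sum_{k\ge1}2^{-k}\min(t,1)^{1/k}.
\]
For each $\alpha\in(0,1]$ the function $t^\alpha$ is bounded by a multiple of $\omega(t)$. Hence a map whose derivative is H\"older continuous on a ball is smooth on that ball. A $C^2$ map has a locally Lipschitz derivative. The theorem now follows from (P4) and Theorem \ref{main} with $d=1$.
\end{proof}

\begin{remark}\label{C1}
Theorem \ref{thA} fails for $C^1$ maps. Since $\X^*$ is separable, there is a Lipschitz $C^1$ function $b$ on $\X$, supported in the unit ball, with $b(0)=1$ (see \cite{HJ}). Let $(u_k)$ be a normalized block sequence; its terms are at distance at least $1/2$ from each other. Set
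\[
g(x)=\sum_kb\big(10(x-u_{2k})\big)u_{2k+1},\qquad f(x)=\sum_{n\ge1}4^{-n}g(2^nx).
\]
In each sum the terms have disjoint supports, and the sums are locally finite away from $0$. As $Df(x)\to0$ when $x\to0$, the map $f$ is $C^1$. We have $f(2^{-n}u_{2k})=4^{-n}u_{2k+1}$. For fixed $n$ and any scalars $\mu_k$, the vectors $4^{-n}u_{2k+1}-\mu_ku_{2k}$ have no convergent subsequence. So $f$ is not scalar plus compact on any ball around $0$.
\end{remark}

\section{Algebra structures and differential topology on $\X$}

\begin{proof}[\bf Proof of Theorem \ref{thB}]
A bounded $d$-linear map $T$ is smooth on every ball of $E=\X^d$, so Theorem \ref{main} applies to it. The number $\lambda_l(x)$ is the scalar part of the operator obtained from $T$ by fixing all the variables except the $l$th. It is therefore a bounded $(d-1)$-linear form in those variables. Hence $K$ is $d$-linear, and it maps $B_E$ onto a relatively compact set.

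Now suppose that $\X$ has a bounded associative product. Then
\[
xy=\alpha(x)y+\beta(y)x+K(x,y),
\]
where $K$ is compact and $\alpha(x)$, $\beta(x)$ are the scalar parts of left and right multiplication by $x$. By associativity, $\alpha$ and $\beta$ are multiplicative. Hence $J=\ker\alpha\cap\ker\beta$ is a closed ideal of codimension at most two, and $xy=K(x,y)$ on $J$. This proves (i).

For (ii), let $(e_i)$ be a bounded approximate identity. Passing to a subnet, we may assume that $\alpha(e_i)\to a$ and $\beta(e_i)\to b$. For $y\in B_J$ we have $\alpha(e_i)y+K(e_i,y)\to y$. So $(1-a)B_J$ lies in a compact set, which forces $a=1$. In the same way $b=1$, so there is $y$ with $\beta(y)=1$. Then
\[
e_i=e_iy-\alpha(e_i)y-K(e_i,y)
\]
has a norm convergent subnet, and its limit is an identity.

For (iii), let $(e_n)$ be a bounded sequence of pairwise orthogonal nonzero idempotents. All but at most two of them lie in $J$, where $e_n=K(e_n,e_n)$. So they form a relatively compact set. On the other hand, the identity $e_n(e_n-e_m)=e_n$ shows that they are uniformly separated, a contradiction.

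The final assertion follows from (iii), applied to the coordinate projections of $Y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thC}]
(i) By translation, it is enough to assume that $0\in U$ and $f(0)=0$, and to show that $f(U)$ is a neighbourhood of $0$. Choose a closed ball $B$ around $0$ on which $\lambda$ and $K$ are weakly uniformly continuous. If $\lambda(0)=0$, then $f(w_n)\to0$ for every weakly null sequence on the boundary of $B$. This contradicts the continuity of $f^{-1}$. Shrinking $B$, we may therefore assume that $\lambda$ has constant sign on $B$ and is bounded away from zero there.

For $0\le t\le1$ and $x\in B$ we set
\[
H_t(x)=f\Big(\frac x{1+t}\Big)-f\Big(\frac{-tx}{1+t}\Big),\qquad\mu_t(x)=\frac1{1+t}\Big[\lambda\Big(\frac x{1+t}\Big)+t\,\lambda\Big(\frac{-tx}{1+t}\Big)\Big].
\]
Then $H_t/\mu_t$ is a homotopy of compact perturbations of the identity. It has no zero on $\partial B$, because $f$ is injective. The map $H_1/\mu_1$ is odd, so its Leray--Schauder degree is odd by Borsuk's theorem \cite[Chapter 2]{De}. Hence $H_0/\mu_0=f/\lambda$ has nonzero degree. So does $(f-y)/\lambda$ for all small $y$, and such $y$ belong to $f(B)$.

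(ii) Let $\e>0$. Since $K(B_\X)$ is relatively compact, for large $q$ the map
\[
g(x)=\lambda(x)x+P_qK(x)
\]
is within $\e$ of $f$ on $B_\X$. It maps the finite dimensional space $F=P_q(\X)$ into itself. If $f(B_\X)\subset B_\X$, Brouwer's theorem gives a fixed point $x\in B_F$ of $g/(1+\e)$. Then $\|f(x)-x\|\le2\e$.

Suppose instead that $f$ takes its values in a closed hyperplane $H$. Choose $e\notin H$ in the range of some $P_{q_0}$, let $\pi$ be the projection onto $H$ along $e$, and take $q\ge q_0$. Then $\pi g$ maps $F$ into its proper subspace $F\cap H$. By the Borsuk--Ulam theorem, $\pi g(x)=\pi g(-x)$ for some unit vector $x\in F$. Hence $\|f(x)-f(-x)\|\le2\|\pi\|\e$.

(iii) We show that $\lambda$ vanishes identically. This gives the first assertion. It also shows that $Df(x)$ is always compact, so that $f$ is not a diffeomorphism.

Let $r(x)$ be the supremum of all $r\le1$ such that $\lambda$ and $K$ are weakly uniformly continuous on $B(x,r)$. The function $r$ is positive and $1$-Lipschitz. Suppose that $\lambda(x_0)\ne0$. We can choose inductively a skipped block sequence $(w_n)$ such that the points $x_n=x_{n-1}+w_n$ satisfy $\|w_n\|=r(x_{n-1})/2$ and
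\[
|\lambda(x_n)-\lambda(x_{n-1})|\le2^{-n-1}|\lambda(x_0)|,\qquad\|K(x_n)-K(x_{n-1})\|\le2^{-n}.
\]
Then $|\lambda(x_n)|\ge|\lambda(x_0)|/2$ and $(K(x_n))$ is bounded. Since $f$ is bounded, $(x_n)$ is bounded too.

If $(x_n)$ were not Cauchy, we could group the $w_n$ into a skipped block sequence with norms bounded away from zero and with bounded partial sums. This is impossible by (P3), because $n_j/m_j\to\infty$. Hence $x_n$ converges to some $x$, and $r(x)=2\lim\|w_n\|=0$. This is a contradiction.

(iv) Let $f:U\to V$ be such a bijection. We identify the complexification with $\X^2$ and apply Theorem \ref{main} to the two components of $f$. Since $Df(z)$ is complex linear, we obtain $f(z)=\lambda(z)z+K(z)$, where $K$ is locally compact and $\lambda(z)\in\C$ is the scalar part of $Df(z)$. In particular $\lambda$ is holomorphic. Let $Z$ be its zero set.

If $z\notin Z$, then $Df(z)$ is Fredholm of index zero. By the inverse function theorem, in suitable local coordinates $f$ has the form $(a,b)\mapsto(a,g(a,b))$. Here $b$ and $g$ range over $\C^k$, where $k=\dim\ker Df(z)$, and $D_bg(0,0)=0$. The map $g(0,\cdot)$ is injective, so the finite dimensional theorem of Osgood forces $k=0$. Hence $W=f(U\setminus Z)$ is open and $f^{-1}$ is holomorphic on $W$. It remains to prove that $Z$ is empty.

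On $Z$ we have $f=K$. By separability, $f(Z)$ is contained in a $\sigma$-compact linear subspace $S$. Since $V$ is open, $Z\ne U$, and so $Z$ is nowhere dense. Suppose that $z_0\in Z$. Choose $v\notin S$ so small that the closed disc $\{f(z_0)+\zeta v:|\zeta|\le1\}$ lies in $V$. Its boundary circle misses $S$ and hence lies in $W$. So the formula
\[
G(y)=\frac1{2\pi}\int_0^{2\pi}f^{-1}(y+e^{i\theta}v)\,d\theta
\]
defines a holomorphic map near $f(z_0)$.

If $y$ is near $f(z_0)$ and $y\notin S+\C v$, the whole disc centred at $y$ lies in $W$, so $G(y)=f^{-1}(y)$. Such points $y$ are dense, because $S+\C v$ is $\sigma$-compact. Hence $G=f^{-1}$ at all points of $W$ near $f(z_0)$. Since $Z$ is nowhere dense, $G(f(z))=z$ for all $z$ near $z_0$. Thus $Df(z_0)$ has a left inverse. This is impossible, since $\lambda(z_0)=0$ means that $Df(z_0)$ is compact.
\end{proof}

\begin{thebibliography}{DOSZ}

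\bibitem[ADT]{ADT} S. A. Argyros, I. Deliyanni and A. G. Tolias, \emph{Hereditarily Indecomposable Banach algebras of diagonal operators}, arXiv:0902.1646.

\bibitem[AH]{AH} S. A. Argyros and R. G. Haydon, \emph{A hereditarily indecomposable $\mc L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54; arXiv:0903.3921.

\bibitem[BS]{BS} Y. Benyamini and Y. Sternfeld, \emph{Spheres in infinite-dimensional normed spaces are Lipschitz contractible}, Proc. Amer. Math. Soc. 88 (1983), 439--445.

\bibitem[BD]{BD} J. Bourgain and F. Delbaen, \emph{A class of special $\mc L_\infty$ spaces}, Acta Math. 145 (1980), 155--176.

\bibitem[CHL]{CHL} Y. S. Choi, P. H\'ajek and H. J. Lee, \emph{Extensions of smooth mappings into biduals and weak continuity}, Adv. Math. 234 (2013), 453--487.

\bibitem[De]{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

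\bibitem[DH]{DH} R. Deville and P. H\'ajek, \emph{Smooth noncompact operators from $C(K)$, $K$ scattered}, Israel J. Math. 162 (2007), 29--56.

\bibitem[DOSZ]{DOSZ} S. J. Dilworth, E. Odell, Th. Schlumprecht and A. Zs\'ak, \emph{Partial unconditionality}, arXiv:math/0510609.

\bibitem[GM]{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem[H]{H} P. H\'ajek, \emph{Smooth functions on $c_0$}, Israel J. Math. 104 (1998), 17--27.

\bibitem[HJ]{HJ} P. H\'ajek and M. Johanis, \emph{Smooth Analysis in Banach Spaces}, De Gruyter, 2014.

\bibitem[J]{J} R. C. James, \emph{Super-reflexive spaces with bases}, Pacific J. Math. 41 (1972), 409--419.

\bibitem[LS]{LS} P. K. Lin and Y. Sternfeld, \emph{Convex sets with the Lipschitz fixed point property are compact}, Proc. Amer. Math. Soc. 93 (1985), 633--639.

\bibitem[R]{R} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 2411--2413.

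\bibitem[WZ]{WZ} P. Wang and Z. Zhu, \emph{Reflexive Banach space with scalar-plus-compact property}, arXiv:2612.20780.

\bibitem[W]{W} J. Wells, \emph{Differentiable functions on $c_0$}, Bull. Amer. Math. Soc. 75 (1969), 117--118.

\end{thebibliography}

\end{document}
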